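\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{notat}[theorem]{Notation}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
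\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\rO}{\mathrm O}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PrL}{\mathrm{Pr}}
\newcommand{\PrV}{\mathrm{Pr}_{\cV}}
\newcommand{\Fin}{\mathrm{Fin}_*}
\newcommand{\vOp}{\mathrm{vOp}}
\newcommand{\iHom}{\underline{\Hom}}
\newcommand{\FunV}{\Fun^{\mathrm L,\otimes}_{\cV}}
\newcommand{\EndV}{\End^{\mathrm L,\otimes}_{\cV}}
\newcommand{\ux}{\underline{x}}

\title{Marked algebras via monads on diagrams of categories}
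\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zetto proved that an $\infty$-operad enriched in a presentably symmetric monoidal $\infty$-category $\cV$ amounts to a presentably symmetric monoidal $\cV$-module with a generating $\otimes$-atomic marking. We give a shorter proof. We regard a symmetric monoidal $\cV$-module as a diagram of categories, and of its colimits we remember only the geometric realizations. The right modules over an operad then form a relative tensor product which is computed pointwise, and the theorem follows from the tensor-hom adjunction and textbook facts about associative algebras. The formal theory of monads in $(\infty,2)$-categories is not needed.

As applications, we recover the description by fissile categories and the comparison with Lurie's $\infty$-operads.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
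\tableofcontents

\section{Introduction}

An enriched operad has an object of operations for every list of input colors and every output color. If these objects live in an $\infty$-category, such as spectra or a derived category, then their composition comes with infinitely many coherences. The main theorem of \cite{Z} trades these coherences for a symmetric monoidal category and a family of objects in it, subject only to conditions. The aim of this paper is a short proof of that theorem in its full generality.

\subsection{Enriched \texorpdfstring{$\infty$}{infinity}-operads}

Throughout, $\cV\in\CAlg(\PrL)$ is a presentably symmetric monoidal category and $X$ is a space. Let $\Sym X=\coprod_{n\geq0}X^{\times n}_{h\Sigma_n}$ be the space of symmetric tuples $\ux=(x_1,\dots,x_n)$. With Day convolution,
\[
\cA_X:=\Fun(\Sym X,\cV)\simeq\cP(\Sym X)\otimes\cV
\]
is the free presentably symmetric monoidal $\cV$-module on $X$. That is, for $\cM\in\CAlg(\PrV)$, restriction along $X\to\cA_X$ is an equivalence
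\begin{equation}\label{eq:free}
\FunV(\cA_X,\cM)\simeq\Fun(X,\cM).
\end{equation}
The left side consists of cocontinuous symmetric monoidal $\cV$-linear functors. In particular the endomorphisms of $\cA_X$ are the $X$-colored symmetric sequences. Composing them gives the reverse of the composition product.

\begin{defin}
The category of \emph{$\cV$-enriched operads with colors $X$} is
\[
\vOp_X(\cV):=\Alg(\EndV(\cA_X)).
\]
The \emph{operadic presheaf category} of such an operad $\cO$, also known as its category of right modules, is the Eilenberg--Moore object $\cP^\otimes_\cV(\cO):=\LMod_\cO(\cA_X)\in\CAlg(\PrV)$. Its \emph{Yoneda functor} is $X\to\cA_X\to\cP^\otimes_\cV(\cO)$, where the second arrow forms free modules.
\end{defin}

The existence of this Eilenberg--Moore object is part of what we prove.

\subsection{Marked algebras}

An object $m$ of $\cM\in\CAlg(\PrV)$ is \emph{atomic} if $\iHom_\cM(m,-)\colon\cM\to\cV$ preserves colimits and $\cV$-tensorings. Given $y\colon X\to\cM$, we abbreviate $y(\ux):=y(x_1)\otimes\dots\otimes y(x_n)$. We write $\ux_J$ for the subtuple indexed by $J\subseteq\underline n=\{1,\dots,n\}$.

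\begin{defin}[\cite{Z}]\label{def:marking}
A functor $y\colon X\to\cM$ is a \emph{$\otimes$-atomic marking} if every tuple $\ux$, of any length $n\geq0$, satisfies the following.
\begin{enumerate}[(i)]
\item The object $y(\ux)$ is atomic.
\item If $n>0$, then $\iHom_\cM(y(\ux),1_\cM)$ is initial. If $n=0$, then the unit $1_\cV\to\iHom_\cM(1_\cM,1_\cM)$ is invertible.
\item (Hereditary condition.) For all $m,m'\in\cM$, tensoring of morphisms gives an isomorphism
\[
\coprod_{\underline n=J\sqcup J'}\iHom_\cM(y(\ux_J),m)\otimes\iHom_\cM(y(\ux_{J'}),m')\longrightarrow\iHom_\cM(y(\ux),m\otimes m').
\]
\end{enumerate}
We say that $y$ \emph{generates} if no proper full subcategory of $\cM$ contains its image and is closed under colimits, $\cV$-tensorings and finite tensor products. A \emph{marked $\cV$-algebra} is a $\otimes$-atomic marking that generates.
\end{defin}

\begin{introtheorem}[{\cite[Thm.~4.6]{Z}}]\label{thm:A}
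For every $\cV\in\CAlg(\PrL)$ and every space $X$, passing to the Yoneda functor defines a fully faithful functor
\[
\vOp_X(\cV)\longrightarrow\CAlg(\PrV)_{X/},\qquad \cO\longmapsto\big(X\to\cP^\otimes_\cV(\cO)\big).
\]
Its essential image consists of the marked $\cV$-algebras.
\end{introtheorem}

\subsection{Monads on diagrams}

Our proof begins by forgetting structure. Let $\cG$ be the category of large categories with geometric realizations, and of functors preserving them. The multiplication $\cM\times\cM\to\cM$ is rarely cocontinuous, but it always preserves geometric realizations. So $\cM$, together with its unit $\cV\to\cM$, is simply a diagram
\[
\cM^\natural\colon[1]\times\Fin\longrightarrow\cG .
\]
Diagrams in $\cG$ can be tensored with objects of $\cG$, and their colimits are computed pointwise. For a monad $T$ on any diagram $A$, we can therefore form
\[
A_T:=\LMod_T(\End(A))\otimes_{\End(A)}A .
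\]
At each index this is the usual category of $T$-modules. Being a tensor product, it also has a universal property for maps \emph{out of} it. Comparing that property with the one of an endomorphism object gives the next theorem.

\begin{introtheorem}\label{thm:B}
Let $I$ be a small category and $A\colon I\to\cG$ a diagram. Then $T\mapsto(A\to A_T)$ is a fully faithful functor
\[
\Alg(\End(A))\longrightarrow\Fun(I,\cG)_{A/}.
\]
Its essential image consists of the monadic transformations of Definition~\ref{def:adjointable}.
\end{introtheorem}

For $A=\cA_X^\natural$, the structure we have forgotten turns out to be a property on both sides. For instance, a symmetric monoidal monad is $\cV$-linear exactly if its unit is invertible on the objects coming from $\cV$. Theorem~\ref{thm:A} is thus the restriction of Theorem~\ref{thm:B} to full subcategories.

\subsection{Organization of the paper}

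Section~\ref{sec:diagrams} lists the results we import and proves Theorem~\ref{thm:B}. Section~\ref{sec:monoidal} specializes it to symmetric monoidal $\cV$-modules, and Section~\ref{sec:marked} deduces Theorem~\ref{thm:A}. Section~\ref{sec:applications} derives the other two theorems from the introduction of \cite{Z}. It is not needed for Theorem~\ref{thm:A}.

\subsection{Relation to other work}

The definition of operads above follows Baez--Dolan \cite{BD} and Brantner \cite{B}. Theorem~\ref{thm:A} is due to Zetto, and his is the only earlier proof we know of. It has four ingredients:
\begin{itemize}
\item a tensor product of symmetric monoidal categories, used to construct the ambient $2$-category;
\item the existence of weighted limits and local sifted colimits in that $2$-category;
\item the identification of Eilenberg--Moore and Kleisli objects inside a Morita $(\infty,2)$-category;
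\item the correspondence between monads and monadic morphisms in a general $(\infty,2)$-category, see \cite{Hei,Hau}.
\end{itemize}
We use none of these, and no result of \cite{Z} enters our proofs.

The closest model for Section~\ref{sec:diagrams} is the monadicity theorem of Reutter--Zetto for presentable module categories \cite[\S4]{RZ}. The strategy of comparing maps out of a module category with maps into an endomorphism object is taken from there and from Lurie \cite[\S4.8.5]{HA}. Their argument does not apply to operads as it stands, because the composition product is cocontinuous in only one variable. Our contribution is the passage to diagrams in $\cG$, which removes this obstacle, together with the observation that nothing is lost in the passage.

Some further ideas are classical. The agreement of Kleisli and Eilenberg--Moore objects in the presence of reflexive coequalizers is applied to ordinary operads in \cite{GJ}. Monoidal structures on Eilenberg--Moore objects are obtained from finite products in \cite{Zaw}. Lemma~\ref{lem:adjoint} is a form of doctrinal adjunction \cite{K}, see also \cite{Hau}. The unwinding of definitions in Section~\ref{sec:marked} follows \cite[\S3]{Z}.

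\subsection{Notation and Conventions}

\begin{itemize}
\item Categories are $\infty$-categories, and $\cS$ is the category of spaces. A \emph{realization} is a colimit over $\Delta^{\mathrm{op}}$. \emph{Cocontinuous} means preserving small colimits.
\item $\PrL$ denotes presentable categories and cocontinuous functors, and $\PrV:=\RMod_\cV(\PrL)$. We identify $\CAlg(\PrV)\simeq\CAlg(\PrL)_{\cV/}$ by \cite[Cor.~3.4.1.7]{HA}, and write $\iota_\cM\colon\cV\to\cM$ for the unit. Thus $m\otimes v=m\otimes\iota_\cM(v)$, and $\iHom_\cM(m,-)$ is right adjoint to $v\mapsto m\otimes v$.
\item For $I$-shaped diagrams of categories, $\Nat(B,C)=\int_{i\in I}\Fun(B_i,C_i)$ is the category of natural transformations. It is characterized by $\Map(K,\Nat(B,C))\simeq\Map(K\times B,C)$.
\end{itemize}

\section{Monads on diagrams}\label{sec:diagrams}

The category $\cG$ is presentably symmetric monoidal in the next universe. Its tensor product corepresents functors that preserve realizations in each variable \cite[Cor.~4.8.1.4, Lem.~4.8.4.2]{HA}. We need the following standard facts, some of which are stated in \cite{HA} with left and right interchanged.

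\begin{reminder}
Let $\cE\in\Alg(\cG)$ and $T\in\Alg(\cE)$. Let $\cC$ be a left and $\cH$ a right $\cE$-module in $\cG$. For $h\in\cH$, write $\Act(T,h)$ for the space of right $T$-actions on $h$, that is, the fiber of $\RMod_T(\cH)^\simeq\to\cH^\simeq$ over $h$.
\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*)]
\item\label{H:EW} \emph{Eilenberg--Watts} \cite[Thm.~4.8.4.1]{HA}. Evaluation at the bimodule $T$ identifies realization-preserving $\cE$-linear functors $\LMod_T(\cE)\to\cH$ with objects of $\RMod_T(\cH)$.
\item\label{H:base} \emph{Base change} \cite[Thm.~4.8.4.6]{HA}. The action of $\cE$ on $\cC$ induces an equivalence $\LMod_T(\cE)\otimes_\cE\cC\simeq\LMod_T(\cC)$, natural in $\cC$.
\item\label{H:end} \emph{Endomorphism objects} \cite[Cor.~4.7.1.40--4.7.1.42]{HA}. Call a morphism $h\otimes e\to h$ \emph{universal} if it induces $\Map_\cE(-,e)\simeq\Map_\cH(h\otimes-,h)$. A universal morphism extends to an algebra structure on $e$ and a right action of $e$ on $h$. For any such extension, restricting the action gives an equivalence $\Map_{\Alg(\cE)}(T,e)\simeq\Act(T,h)$.
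\item\label{H:mod} \emph{Modules} \cite[\S4.2.3, \S4.2.4]{HA}. The forgetful functor $\LMod_T(\cC)\to\cC$ is conservative, preserves realizations, and has the left adjoint $c\mapsto T\otimes c$. If $\cC$ is presentable and $T\otimes-$ is cocontinuous, then $\LMod_T(\cC)$ is presentable and the forgetful functor is cocontinuous.
\item\label{H:bar} \emph{Bar resolution} \cite[Ex.~4.7.2.7, Thm.~4.7.3.5]{HA}. If a morphism $Y$ of $\cG$ has a conservative right adjoint $R$ preserving realizations, then $\id\simeq|(YR)^{\bullet+1}|$.
\end{enumerate}
\end{reminder}

\begin{notat}
For diagrams $B,C\colon I\to\cG$, let $\Hom(B,C)\subseteq\Nat(B,C)$ be the full subcategory of transformations whose components preserve realizations. It has realizations, computed componentwise. A morphism $K\to\Hom(B,C)$ in $\cG$ is the same as a transformation $K\times B\to C$ preserving realizations in each variable. So $\Hom(B,C)$ is the morphism object for the pointwise action of $\cG$ on $\Fun(I,\cG)$.

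For the rest of this section we fix $A\colon I\to\cG$ and put $\cE:=\End(A)=\Hom(A,A)$. Under composition this is an algebra in $\cG$, and it acts on $A$. There is a tensor-hom adjunction
\begin{equation}\label{eq:tensorhom}
-\otimes_\cE A\colon\RMod_\cE(\cG)\rightleftarrows\Fun(I,\cG)\colon\Hom(A,-),
\end{equation}
where $\cE$ acts on $\Hom(A,M)$ by precomposition.
\end{notat}

\begin{defin}\label{def:adjointable}
A morphism $Y\colon A\to M$ of $\Fun(I,\cG)$ is \emph{adjointable} if each $Y_i$ has a right adjoint $R_i$ preserving realizations, and for each $\alpha\colon i\to j$ the mate
\[
A_\alpha R_i\to R_jY_jA_\alpha R_i\simeq R_jM_\alpha Y_iR_i\to R_jM_\alpha
\]
is invertible. It is \emph{monadic} if in addition every $R_i$ is conservative.
\end{defin}

\begin{lemma}\label{lem:adjoint}
If $Y$ is adjointable, then the $R_i$ assemble into a morphism $R\colon M\to A$, and the units and counits assemble into an adjunction $Y\circ-\colon\cE\rightleftarrows\Hom(A,M)\colon R\circ-$. In particular, the counit $Y\circ RY\to Y$ is universal in the sense of \ref{H:end}.
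\end{lemma}

\begin{proof}
Unstraightening identifies $\Nat(B,C)$ with the category of functors over $I$ that preserve coCartesian morphisms, compatibly with composition. Such a functor has a right adjoint relative to $I$ as soon as it has one on each fiber, by the dual of \cite[Prop.~7.3.2.6]{HA}. Apply this to $Y$. Invertibility of the mates says that the relative right adjoint again preserves coCartesian morphisms, so it defines $R$. The unit and counit lie over $I$. They therefore make composition with $Y$ left adjoint to composition with $R$ on categories of functors over $I$, and hence on the full subcategories in question.
\end{proof}

\begin{constr}
For $T\in\Alg(\cE)$ put $A_T:=\LMod_T(\cE)\otimes_\cE A$. By \eqref{eq:tensorhom} and \ref{H:EW},
\[
\Map(A_T,M)\simeq\Map_{\RMod_\cE(\cG)}\big(\LMod_T(\cE),\Hom(A,M)\big)\simeq\RMod_T(\Hom(A,M))^\simeq,
\]
naturally in $M$. The identity of $A_T$ corresponds to a morphism $F_T\colon A\to A_T$ with a right $T$-action. Taking fibers over a given $Y\colon A\to M$, we obtain
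\begin{equation}\label{eq:kleisli}
\Map_{A/}(F_T,Y)\simeq\Act(T,Y).
\end{equation}
The right side is a functor of both $T$ and $Y$. By the Yoneda lemma, $T\mapsto F_T$ becomes a functor $\Alg(\cE)\to\Fun(I,\cG)_{A/}$ for which \eqref{eq:kleisli} is natural in both variables.
\end{constr}

\begin{obs}\label{obs:pointwise}
The tensor product defining $A_T$ is computed pointwise. By \ref{H:base}, $A_T$ is therefore the diagram $i\mapsto\LMod_T(A_i)$. The morphism $F_T$ is the image of the bimodule $T$ under the unit of \eqref{eq:tensorhom}. So its components are the free module functors $a\mapsto Ta$, and its action map $F_TT\to F_T$ is the multiplication $TTa\to Ta$. This has two consequences.
\begin{enumerate}[(1)]
\item \emph{$F_T$ is monadic.} By \ref{H:mod}, the forgetful functors $U_i$ are conservative right adjoints preserving realizations. The mate of $\alpha$ at a module $w$ is $A_\alpha$ applied to the composite $w\to Tw\to w$ of unit and action, which is the identity.
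\item \emph{The action map $F_TT\to F_T$ is universal.} Its adjoint $T\to UF_T$ under Lemma~\ref{lem:adjoint} has as components the identity composites $Ta\to TTa\to Ta$. It thus identifies the action map with the counit $F_TUF_T\to F_T$.
\end{enumerate}
\end{obs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $S,T\in\Alg(\cE)$, the composite
\[
\Map_{\Alg(\cE)}(S,T)\longrightarrow\Map_{A/}(F_S,F_T)\simeq\Act(S,F_T)
\]
restricts the $T$-action on $F_T$, by naturality of \eqref{eq:kleisli}. It is an equivalence by Observation~\ref{obs:pointwise}(2) and \ref{H:end}. So the functor is fully faithful, and by Observation~\ref{obs:pointwise}(1) its values are monadic.

Conversely, let $Y\colon A\to M$ be monadic. By Lemma~\ref{lem:adjoint} and \ref{H:end}, $T:=RY$ is an algebra acting on $Y$ through the counit. By \eqref{eq:kleisli} there is a morphism $G\colon A_T\to M$ with $GF_T\simeq Y$ as right $T$-modules. We show that each component of $G$ is an equivalence. Fix $i\in I$, drop it from the notation, and write $F=F_T$.

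Let $\beta\colon U\to RG$ be adjoint to the map $YU\simeq GFU\to G$ given by the counit. At a free module $Fa$, the latter map is $G$ applied to the action map $FTa\to Fa$. It is therefore the action map $YTa\to Ya$, which is the counit of $Y\dashv R$. Hence $\beta_{Fa}$ is invertible. The functors $U$ and $RG$ preserve realizations, and by \ref{H:bar} every module is a realization of free ones. So $\beta$ is invertible. Consequently $G$ induces equivalences
\[
\Map(Fa,w)\simeq\Map(a,Uw)\xrightarrow{\ \beta\ }\Map(a,RGw)\simeq\Map(GFa,Gw).
\]
Resolving the source by free modules shows that $G$ is fully faithful. Its image is then closed under realizations and contains the image of $Y$. By \ref{H:bar} for $Y$, it is all of $M$.
\end{proof}

\section{Symmetric monoidal monads}\label{sec:monoidal}

From now on $I=[1]\times\Fin$, where $\Fin$ is the category of finite pointed sets $\underline n_+$.

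\begin{constr}
For $\cM\in\CAlg(\PrV)$, let $\underline\cM\colon\underline n_+\mapsto\cM^{\times n}$ be the associated Segal object. Its transition functors are built from projections and tensor products. They preserve realizations because $\Delta^{\mathrm{op}}$ is sifted. So the unit $\underline\cV\to\underline\cM$ is a diagram $\cM^\natural\colon I\to\cG$.

The category of symmetric monoidal functors $\cM\to\cN$ is $\Nat(\underline\cM,\underline\cN)$. The hom-categories of the $2$-category of presentably symmetric monoidal categories under $\cV$ are thus the full subcategories
\begin{equation}\label{eq:hom}
\FunV(\cM,\cN)\subseteq\Hom(\cM^\natural,\cN^\natural)\times_{\End(\underline\cV)}\{\id\}
\end{equation}
of those objects whose underlying functor $\cM\to\cN$ is cocontinuous. Composition is that of natural transformations.
\end{constr}

\begin{rem}
This slice $2$-category is the usual home of the composition product, see \cite[\S1.1]{A}. In \cite[\S A.2]{Z} the $2$-category is built from a tensor product, and the slice is mentioned as an alternative. In both descriptions the enrichment of $\CAlg(\PrV)$ is the one determined by the pointwise cotensors, via $\Map(K,\FunV(\cM,\cN))\simeq\Map(\cM,\Fun(K,\cN))$.
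\end{rem}

\begin{defin}
A morphism $Y\colon\cA\to\cM$ of $\CAlg(\PrV)$ is \emph{internally left adjoint} if its right adjoint $R$ is cocontinuous, and the lax symmetric monoidal and lax $\cV$-linear structures of $R$ are strong. It is \emph{monadic} if in addition $R$ is conservative.
\end{defin}

\begin{lemma}\label{lem:mates}
Suppose that $R$ is cocontinuous. Then $Y$ is internally left adjoint if and only if $Y^\natural$ is adjointable, and $Y$ is monadic if and only if $Y^\natural$ is.
\end{lemma}

\begin{proof}
The components of $Y^\natural$ are identities and powers of $Y$, so only the mates are at issue. Mates compose, so we may treat the two factors of $I$ separately. Over $\{0\}\times\Fin$ they are identities. Over $\{1\}\times\Fin$ they are products of the structure maps
\[
Rm_1\otimes\dots\otimes Rm_k\to R(m_1\otimes\dots\otimes m_k),\qquad k\geq0,
\]
and each of these occurs. Over $[1]\times\{\underline n_+\}$ the mate is the $n$-th power of the unit $u\colon\iota_\cA\to RY\iota_\cA\simeq R\iota_\cM$. The lax $\cV$-linear structure of $R$ is the composite
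\[
Rm\otimes\iota_\cA v\xrightarrow{\ \id\otimes u\ }Rm\otimes R\iota_\cM v\longrightarrow R(m\otimes\iota_\cM v).
\]
Suppose that $R$ is strong symmetric monoidal. If $u$ is invertible, then so is this composite. The converse follows by taking $m=1_\cM$.
\end{proof}

\begin{theorem}\label{thm:monoidal}
Let $\cA\in\CAlg(\PrV)$. For every monad $T\in\Alg(\EndV(\cA))$, the category $\LMod_T(\cA)$ underlies an Eilenberg--Moore object of $T$ in $\CAlg(\PrV)$. The free module functors define a fully faithful functor
\[
\Alg(\EndV(\cA))\longrightarrow\CAlg(\PrV)_{\cA/}
\]
whose essential image consists of the monadic morphisms.
\end{theorem}

\begin{proof}
We restrict Theorem~\ref{thm:B} for the diagram $\cA^\natural$ to full subcategories.

\emph{Step 1: monads.} The functor $\Alg$ preserves pullbacks and full inclusions. The unit is an initial algebra, so $\{\id\}\to\Alg(\End(\underline\cV))$ is fully faithful. By \eqref{eq:hom}, it follows that $\Alg(\EndV(\cA))$ is a full subcategory of $\Alg(\End(\cA^\natural))$. It consists of the monads that are cocontinuous on $\cA$ and whose unit is invertible on $\underline\cV$.

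\emph{Step 2: morphisms.} The functor $Y\mapsto Y^\natural$ factors as
\[
\CAlg(\PrV)_{\cA/}\simeq\CAlg(\PrL)_{\cA/}\longrightarrow\Fun(\Fin,\cG)_{\underline\cA/}\longrightarrow\Fun(I,\cG)_{\cA^\natural/}.
\]
The last arrow includes the fiber over the initial object of $\Fun(\Fin,\cG)_{\underline\cV/}$, so it is fully faithful. On mapping spaces, the preceding arrow includes the components of the cocontinuous functors. Now let $Y\colon\cA\to\cM$ be monadic, and let $G\colon\cM\to\cN$ preserve realizations with $GY$ cocontinuous. By \ref{H:bar},
\[
G\simeq|GY(RY)^\bullet R|
\]
is a colimit of cocontinuous functors, and hence cocontinuous. So $Y\mapsto Y^\natural$ is an equivalence on all mapping spaces with monadic source. In particular, the monadic morphisms form a full subcategory of $\Fun(I,\cG)_{\cA^\natural/}$.

\emph{Step 3: the two subcategories correspond.} If $Y$ is monadic, then so is $Y^\natural$ by Lemma~\ref{lem:mates}. By the proof of Theorem~\ref{thm:B}, the associated monad is $RY$ on $\cA$ and the identity monad on $\underline\cV$. It therefore lies in the subcategory of Step~1.

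Conversely, let $T$ lie in that subcategory, and consider the diagram $(\cA^\natural)_T=\LMod_T\circ\cA^\natural$. On $\{0\}\times\Fin$ the monad is trivial, so $F_T$ is invertible there. On $\{1\}\times\Fin$ the diagram satisfies the Segal condition, since $\LMod_T$ preserves products of module categories. This makes $\LMod_T(\cA)$ a symmetric monoidal category, and the free module functor $F$ a symmetric monoidal functor. By Lemma~\ref{lem:adjoint}, the forgetful functor $U$ is symmetric monoidal too. By \ref{H:mod}, $\LMod_T(\cA)$ is presentable and $U$ is conservative and cocontinuous. Applying $U$ then shows that the tensor product of $\LMod_T(\cA)$ is cocontinuous in each variable. Hence $F$ is an object of $\CAlg(\PrL)_{\cA/}$ with $F^\natural\simeq F_T$, and it is monadic by Lemma~\ref{lem:mates}.

\emph{Step 4: the Eilenberg--Moore property.} Being a category of sections, $\LMod_T(-)$ commutes with limits of module categories and with $\Fun(K,-)$. It therefore commutes with the end $\Nat(\cN^\natural,-)$, and with the fiber in \eqref{eq:hom}, since $T$ acts trivially on $\underline\cV$. A functor $H$ into $\LMod_T(\cA)$ is cocontinuous if and only if $UH$ is. So for every $\cN\in\CAlg(\PrV)$ we get
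\[
\FunV(\cN,\LMod_T(\cA))\simeq\LMod_T\big(\FunV(\cN,\cA)\big).\qedhere
\]
\end{proof}

\begin{rem}
As $T$ acts trivially on $\End(\underline\cV)$, a right $T$-action on $Y^\natural$ is the same as one on $Y\in\FunV(\cA,\cM)$. By Step~2 and \eqref{eq:kleisli}, the free module functor corepresents the space of these actions. This is the property that defines the functor of \cite[Cor.~4.3]{Z}, so the two functors also agree on morphisms.
\end{rem}

\section{Marked algebras}\label{sec:marked}

It remains to spell out monadicity for $\cA=\cA_X$. Let $y\colon X\to\cM$ be a functor, let $Y\colon\cA_X\to\cM$ be its extension under \eqref{eq:free}, and let $R$ be the right adjoint of $Y$.

\begin{lemma}\label{lem:marking}
The functor $y$ is a $\otimes$-atomic marking if and only if $Y$ is internally left adjoint. In that case, $y$ generates if and only if $R$ is conservative.
\end{lemma}

\begin{proof}
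Let $h_{\ux}\in\cA_X$ be the image of $\ux\in\Sym X$. Then $\iHom(h_{\ux},-)$ is evaluation at $\ux$, and $Y(h_{\ux})\simeq y(\ux)$. Composing right adjoints gives an equivalence of lax $\cV$-linear functors
\[
(R-)(\ux)\simeq\iHom_\cM(y(\ux),-).
\]
Colimits, tensorings and isomorphisms in $\cA_X$ are pointwise. Hence $R$ is cocontinuous and $\cV$-linear if and only if condition (i) of Definition~\ref{def:marking} holds for all $\ux$.

The unit of $\cA_X$ is $1_\cV$ at the empty tuple and initial elsewhere. So $1_{\cA_X}\to R1_\cM$ is invertible if and only if (ii) holds for all $\ux$.

Day convolution is left Kan extension along the map of spaces $\Sym X\times\Sym X\to\Sym X$, which is $\Sym$ of the fold map $X\sqcup X\to X$. Its fiber over $\ux$ is the set of decompositions $\underline n=J\sqcup J'$. Thus
\[
(Rm\otimes Rm')(\ux)\simeq\coprod_{\underline n=J\sqcup J'}(Rm)(\ux_J)\otimes(Rm')(\ux_{J'}).
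\]
The structure map $Rm\otimes Rm'\to R(m\otimes m')$ is adjoint to the tensor product of the counits. On each summand it is therefore adjoint to the tensor product of the two evaluation maps, so its value at $\ux$ is the map in (iii). This proves the first claim.

For the second, let $\cM_0\subseteq\cM$ be the closure under colimits of the objects $y(\ux)\otimes v$ with $v\in\cV$. These objects are closed under finite tensor products and $\cV$-tensorings, and hence so is $\cM_0$. Thus $y$ generates if and only if $\cM_0=\cM$. A morphism inverted by $R$ is inverted by $\Map(y(\ux)\otimes v,-)$, and so by $\Map(m,-)$ for all $m\in\cM_0$. If $\cM_0=\cM$, it is therefore invertible. Conversely, $\cM_0$ contains the image of $Y$, since the $h_{\ux}\otimes v$ generate $\cA_X$ under colimits. If $R$ is conservative, then \ref{H:bar} gives $\cM_0=\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
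Restriction along $X\to\cA_X$ is a map $\CAlg(\PrV)_{\cA_X/}\to\CAlg(\PrV)_{X/}$ of left fibrations over $\CAlg(\PrV)$. By \eqref{eq:free} it is an equivalence on fibers, and hence an equivalence. It sends the free module functor of $\cO$ to the Yoneda functor. By Lemma~\ref{lem:marking}, it identifies the monadic morphisms with the marked $\cV$-algebras. Now apply Theorem~\ref{thm:monoidal} to $\cA_X$.
\end{proof}

\section{Fissile categories and comparison}\label{sec:applications}

\subsection{Fissile categories}

Following \cite{Z}, call $\cM\in\CAlg(\PrV)$ \emph{fissile} if its unit $\iota_\cM$ and its multiplication $\mu\colon\cM\otimes_\cV\cM\to\cM$ are internally left adjoint. Call $m\in\cM$ \emph{$\otimes$-atomic} if $m\colon*\to\cM$ is a $\otimes$-atomic marking. The next argument is a condensed form of the original one.

\begin{cor}[{\cite[Thm.~4.16]{Z}}]
A functor $y\colon X\to\cM$ is a marked $\cV$-algebra if and only if $\cM$ is fissile, every $y(x)$ is $\otimes$-atomic, and $y$ generates.
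\end{cor}

\begin{proof}
By Lemmas~\ref{lem:adjoint} and~\ref{lem:mates}, an internally left adjoint morphism is a left adjoint in the $2$-category \eqref{eq:hom}. The converse holds because the mates of any such left adjoint are invertible. The coproduct $\otimes_\cV$ is a $2$-functor, since this $2$-category has cotensors. Internally left adjoint morphisms are therefore closed under $\otimes_\cV$, as well as under composition. Note also that conditions (i)--(iii) concern one tuple at a time. So they are inherited by restriction along any map $X'\to X$, and it suffices to test them for finite sets $X'$. We use Lemma~\ref{lem:marking} freely.

Let $y$ be a marked algebra. Restricting along $\emptyset\to X$, along points, and along the fold map shows that $\iota_\cM$ is internally left adjoint, that each $y(x)$ is $\otimes$-atomic, and that $\mu\circ(Y\otimes_\cV Y)$ is internally left adjoint. The morphism $Y\otimes_\cV Y$ is internally left adjoint and its image generates under colimits, so its right adjoint $R'$ is conservative. Both $R'$ and $R'\mu^{\mathrm R}$ preserve colimits, finite tensor products and $\cV$-tensorings. Hence so does the right adjoint $\mu^{\mathrm R}$ of $\mu$.

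Conversely, suppose that $\cM$ is fissile and each $y(x)$ is $\otimes$-atomic. The extension of a composite $\underline n\to X\to\cM$ is a tensor product of $n$ internally left adjoint morphisms $\cA_*\to\cM$, followed by the $n$-fold multiplication of $\cM$. It is thus internally left adjoint.
\end{proof}

\subsection{Comparison to Lurie's \texorpdfstring{$\infty$}{infinity}-operads}

Let $\vOp(\cS)$ be the category of marked $\cS$-algebras $X\to\cM$ for varying $X$, with commutative squares as morphisms. By Theorem~\ref{thm:A}, its fiber over $X$ is $\vOp_X(\cS)$. A marked algebra is \emph{univalent} if $X\to\cM^\simeq$ is a monomorphism. A \emph{flagged operad} is a small $\infty$-operad $\rO$ in the sense of \cite{HA}, together with a map from a space $X$ to its space of colors that is surjective on components.

\begin{reminder}
The objects of the symmetric monoidal envelope $\Env\rO$ are tuples of colors, its tensor product is concatenation, and
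\begin{equation}\label{eq:env}
\Map_{\Env\rO}\big((o_1,\dots,o_n),(p_1,\dots,p_k)\big)\simeq\coprod_{f\colon\underline n\to\underline k}\ \prod_{j=1}^k\Mul_\rO\big((o_i)_{f(i)=j};p_j\big).
\end{equation}
The map of operads $\rO\to\cP\Env\rO$ is fully faithful. Restriction along it identifies morphisms $\cP\Env\rO\to\cM$ in $\CAlg(\PrL)$ with maps of operads $\rO\to\cM$. See \cite[\S2.2.4, Cor.~4.8.1.12]{HA}.
\end{reminder}

\begin{cor}[{\cite[Thm.~5.9, Cor.~5.16]{Z}}]
The functor $(X\to\rO)\mapsto(X\to\cP\Env\rO)$ is an equivalence from flagged operads to $\vOp(\cS)$. It restricts to an equivalence between Lurie's $\infty$-operads and univalent marked $\cS$-algebras.
\end{cor}

\begin{proof}
We first check that $y\colon X\to\cP\Env\rO$ is a marked algebra. The objects $y(\ux)$ are exactly the representables, so they are atomic and generate. Condition (ii) is the case $k=0$ of \eqref{eq:env}. Both sides of (iii) are cocontinuous in $m$ and in $m'$, so we may assume that these are represented by tuples of lengths $k$ and $k'$. Then (iii) follows from \eqref{eq:env} by sorting the maps $f\colon\underline n\to\underline k\sqcup\underline k'$ according to $J=f^{-1}(\underline k)$.

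A morphism between the marked algebras of $X\to\rO$ and $X'\to\rO'$ is a map $X\to X'$ with a compatible map of operads $\rO\to\cP\Env\rO'$. Every color of $\rO$ comes from $X$, so the latter map lands in the full suboperad $\rO'$. This proves full faithfulness.

Given a marked algebra $y\colon X\to\cM$, let $\rO\subseteq\cM$ be the full suboperad on the image of $y$. Its inclusion extends to a morphism $G\colon\cP\Env\rO\to\cM$ under $X$. By Theorem~\ref{thm:A}, $G$ comes from a map of monads $T'\to T$ on $\cA_X$. By \eqref{eq:kleisli}, the underlying map $T'\to T=RY$ is adjoint to $G$ applied to the action map of $F_{T'}$. Evaluated on the generator $h_{(z)}$ at a tuple $\ux$, it is therefore the map
\[
\Mul_\rO(y(x_1),\dots,y(x_n);y(z))\longrightarrow\Map_\cM(y(\ux),y(z))
\]
induced by $G$. This is an equivalence by the definition of $\rO$. By \eqref{eq:free}, $T'\to T$ is invertible, and hence so is $G$.

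Finally, $X\to(\cP\Env\rO)^\simeq$ is a monomorphism if and only if $X$ maps isomorphically to the space of colors of $\rO$. Flagged operads with this property are the same as $\infty$-operads.
\end{proof}

\end{document}
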